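\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\li}{li}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BF}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}

\title[Prime divisors of binary recurrence sequences]{A sharp uniform lower bound for the number of prime divisors of a binary recurrence sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In their work on the two-variable Artin conjecture, Murty, S\'eguin and Stewart showed that more than $(1-1/\sqrt2-\epsilon)N$ primes divide the product of the first $N$ terms of a non-degenerate binary recurrence sequence, once $N$ is large in terms of $\epsilon$ and the sequence. We replace this by $N-CN^{47/48}$, for all $N$ and with an absolute constant $C$, provided that terms paired by an explicit symmetry are counted once. The main term is best possible in a uniform bound. We then show that each fixed sequence eventually exceeds it. Using the recently announced extended Riemann hypothesis, we obtain $N+cN/\log N$ primes for every sequence, and more than $6N/5$ primes for every Lucas sequence.
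\end{abstract}

\maketitle

\section{Introduction}

This article concerns the number of primes dividing the early terms of a binary recurrence sequence. The question is tied to the two-variable form of Artin's conjecture on primitive roots, because $b$ is a power of $a$ modulo $p$ exactly when $p$ divides a term of the sequence $a^n-b$. Hooley \cite{Ho} derived Artin's conjecture from the Riemann hypothesis for Dedekind zeta functions (ERH). Stephens \cite{Step} and Moree and Stevenhagen \cite{MoSt} treated the two-variable problem under the same hypothesis.

Without any hypothesis, Murty, S\'eguin and Stewart \cite{MSS} found $\gg\log x$ such primes up to $x$. They deduced this from the following estimate. Let $u_n=a\alpha^n+b\beta^n$ be a non-degenerate binary recurrence sequence, let $\omega$ count distinct prime factors, and put
$$U_N=\prod_{\substack{1\le n\le N\\ u_n\ne0}}u_n .$$
If $N$ is large in terms of $\epsilon>0$ and the sequence, then
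\begin{equation}\label{eq:MSS}
\omega(U_N)>\left(1-1/\sqrt2-\epsilon\right)N .
\end{equation}
For Lucas sequences they proved $\omega(U_N)\ge N-9$, and they conjectured that $\omega(U_N)$ always has order $N\log N$.

Proofs of ERH were announced in 2026; see Liu \cite[Theorem 1.1]{Liu}, who also describes the related work of OpenAI and others. ERH supersedes the bound $\log x$. It does not supersede \eqref{eq:MSS}, since a set of primes of positive density has only $O(N/\log N)$ members up to $N$.

Our first result gives the optimal leading constant in a form of \eqref{eq:MSS} that does not depend on the sequence at all. Let $N^*$ be the number of distinct values of $u_n^2/(\alpha\beta)^n$ for $1\le n\le N$. We have $N^*=N$ unless $(a/b)^2$ is a power of $\alpha/\beta$, and $N^*=N-O(1)$ for any fixed sequence.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $C$ such that, for every non-degenerate binary recurrence sequence and every $N\ge1$,
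$$\omega(U_N)\ge N^*-CN^{47/48}.$$
If $a/b$ and $\alpha/\beta$ are multiplicatively dependent, then $\omega(U_N)\ge N^*-C$.
\end{theorem}

The theorem applies equally to any $N$ consecutive terms, since a shifted sequence is of the same kind. Its main term cannot be increased: for every $N$ there is a sequence with $\omega(U_N)=N^*=N$ (see section \ref{sec:RS}). For a fixed sequence, however, we can go past $N$.

\begin{theorem}\label{thm:fixed}
For every non-degenerate binary recurrence sequence there is a number $c>0$ such that, for all sufficiently large $N$,
$$\omega(U_N)\ge N+\frac{cN}{\log N}.$$
If $a/b$ and $\alpha/\beta$ are multiplicatively dependent, the right-hand side may be replaced by $(1+c)N$.
\end{theorem}

For Lucas sequences the gain is an absolute constant. Let $\rho$ be Dickman's function.

\begin{theorem}\label{thm:lucas}
For every Lucas sequence, as $N\to\infty$,
$$\omega(U_N)\ge(1+\kappa-o(1))N,\qquad\text{where}\quad \kappa=\int_0^\infty\frac{\rho(u)\,du}{(1+2u)(2+3u)}>\frac15 .$$
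\end{theorem}

Theorem \ref{thm:uniform} rests only on published results. Theorems \ref{thm:fixed} and \ref{thm:lucas} also use ERH, which we quote from the preprint \cite{Liu} and which enters only through Proposition \ref{prop:cheb}. A reader who prefers not to rely on that preprint may read these two theorems as conditional on ERH. We do not reach the conjectured order $N\log N$.

Section \ref{sec:RS} fixes notation and recalls earlier work. After the preliminaries of section \ref{sec:prelim}, we prove Theorem \ref{thm:uniform} in section \ref{sec:uniform}. We count the large prime factors of $U_N$ in section \ref{sec:large} and the small ones in section \ref{sec:small}. The two counts are combined in section \ref{sec:final}.

\section{Prime divisors of terms of recurrence sequences}\label{sec:RS}

Take integers $r,s,u_0,u_1$ with $\Delta=r^2+4s\ne0$, and define $u_n=ru_{n-1}+su_{n-2}$ for $n\ge2$. If $\alpha,\beta$ are the roots of $X^2-rX-s$, then
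$$u_n=a\alpha^n+b\beta^n,\qquad a=\frac{u_1-u_0\beta}{\alpha-\beta},\quad b=\frac{u_0\alpha-u_1}{\alpha-\beta}.$$
We always assume that the sequence is \emph{non-degenerate}, meaning that $ab\alpha\beta\ne0$ and $\alpha/\beta$ is not a root of unity. A \emph{Lucas sequence} is one with $u_0=0$ and $u_1=1$.

Put $K=\BQ(\alpha)$ and
$$\gamma=\alpha/\beta,\qquad \eta=-b/a,\qquad x_n=\gamma^n/\eta,\qquad \Gamma=\langle\gamma,\eta\rangle\subset K^*.$$
Then
\begin{equation}\label{eq:un}
u_n=b\beta^n(1-x_n),
\end{equation}
so at most one term vanishes. Exchanging $\alpha$ and $\beta$ inverts $x_n$. If $K$ is quadratic, its non-trivial automorphism inverts every element of $\Gamma$. We call the sequence \emph{torsion} if $\gamma$ and $\eta$ are multiplicatively dependent. Lucas sequences have $\eta=1$ and are torsion.

Since $u_n^2/(\alpha\beta)^n=ab(2-x_n-x_n^{-1})$, two indices $m\ne n$ give the same value exactly when $x_mx_n=1$, that is, when $\eta^2=\gamma^{m+n}$. This justifies the remarks on $N^*$ in the introduction. Such terms $u_m$ and $u_n$ have the same prime factors apart from divisors of $s$, which is why they are counted once. The Fibonacci numbers $F_{-n}$ and $F_n$ are an example.

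P\'olya \cite{Po} proved that $\omega(U_N)\to\infty$, and Shparlinski \cite{Sh} that $\omega(U_N)\gg N/\log N$. Both results, like \eqref{eq:MSS}, concern a fixed sequence. For Lucas sequences, Aurifeuillian factorizations give two primitive divisors along certain progressions of indices, as Schinzel \cite{Sc63} showed. This yields $(9/8-o(1))N$ primes for $2^n-1$, but the gain over $N$ becomes arbitrarily small as the sequence varies.

To see that Theorem \ref{thm:uniform} is sharp, take an increasing progression of odd primes $q+jd$, $0\le j\le 2^N$, which exists by the theorem of Green and Tao \cite{GT}. The sequence $u_n=2^nd+q$ is non-torsion because $q\nmid d$, and it has $\omega(U_N)=N$. Thus
$$\min\omega(U_N)=N+O(N^{47/48}),$$
where the minimum is taken over all non-torsion sequences. The example also shows that the starting point in Theorem \ref{thm:fixed} must depend on the sequence.

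\section{Preliminaries for the proof of Theorem \ref{thm:uniform}}\label{sec:prelim}

In this section and the next, all implied constants are absolute. We write $h$ for the absolute logarithmic Weil height, and normalize each absolute value on $K$ to extend a standard one on $\BQ$.

For $p$ a prime or $\infty$, and $x\in\Gamma$, put
$$\lambda_p(x)=\log\frac{\max(1,|x|_p)}{|x-1|_p},$$
with $\lambda_p(1)=+\infty$. As $\lambda_p(x^{-1})=\lambda_p(x)$, this does not depend on the place of $K$ chosen above $p$. From now on $p$ denotes a prime. The product formula gives
\begin{equation}\label{eq:height}
\lambda_\infty(x)+\sum_p\lambda_p(x)=h(x)\qquad(x\ne1).
\end{equation}
We have $\lambda_p(x)=\max(0,-\log|x-1|_p)$ and $\lambda_\infty(x)\ge-\log2$. Since $[K:\BQ]\le2$, the theorems of Northcott and Kronecker give $h(x)\gg1$ when $x$ is not a root of unity. For such $x$, therefore,
\begin{equation}\label{eq:liouville}
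\sum_p\lambda_p(x)\ll h(x),\qquad \lambda_\infty(x)\le h(x).
\end{equation}
The ultrametric inequality gives
\begin{equation}\label{eq:group}
\lambda_p(x^iy^j)\ge\min(\lambda_p(x),\lambda_p(y))\qquad(i,j\in\BZ).
\end{equation}
If $\lambda_\infty(x),\lambda_\infty(y)\ge t\ge\log2$, then $|x|,|y|\in[1/2,2]$ and $|x-y|\le4\exp(-t)$, so that
\begin{equation}\label{eq:arch}
\lambda_\infty(x/y)\ge t-\log8 .
\end{equation}

\begin{proposition}\label{prop:divides}
Let $N\ge3$, $1\le n\le N$ and $u_n\ne0$. If $\lambda_p(x_n)>\lambda_p(x_m)$ for some $m\ge1$, then $p\mid U_N$.
\end{proposition}

\begin{proof}
If $|\alpha|_p<1$ and $|\beta|_p<1$, then $p$ divides $r$ and $s$. It then divides $u_2$ and $u_3$, which are not both zero. Otherwise we may assume by symmetry that $|\beta|_p=1$. The hypothesis gives $|1-x_n|_p<|1-x_m|_p$, so $|u_n|_p<|u_m|_p\le1$ by \eqref{eq:un}.
\end{proof}

For $N\ge2$ put $H=\max_{1\le n\le N}h(x_n)$. Since $x_N/x_1=\gamma^{N-1}$,
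\begin{equation}\label{eq:H}
N\ll Nh(\gamma)\le4H .
\end{equation}

The next proposition is the main new tool. It says that few primes make a large contribution to two different terms. It plays the role of the greatest common divisor bound of Bugeaud, Corvaja and Zannier \cite{BCZ}, but it is elementary and uniform. The determinant in its proof is modelled on the gap principle of the quantitative subspace theorem \cite{Schm}.

\begin{proposition}\label{prop:gcd}
Suppose that the sequence is non-torsion and that $N$ exceeds a suitable absolute constant. Let $k$ be an integer with $2\le k\le N^{1/3}$. Let $\cS$ be the set of primes $p$ for which there are distinct $m_p,n_p\in\{1,\dots,N\}$ with
$$\lambda_p(x_{m_p})\ge H/k,\qquad \lambda_p(x_{n_p})\ge H/k .$$
Then $|\cS|\ll k^{11}$.
\end{proposition}

\begin{proof}
Put $D=16k$ and $P_p=(x_{m_p},x_{n_p})$. At a place above $p\in\cS$ both coordinates of $P_p$ are units. Hence $\gamma$ and all the $x_n$ are units there.

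\emph{Step 1.} We claim that a non-zero $F\in K[X,Y]$, of degree less than $D$ in each variable, vanishes at $P_p$ for only $O(k^7)$ primes $p\in\cS$.

There is a place $w$ with $\bigl|\log|\gamma|_w\bigr|\gg1$. Indeed, if $\gamma$ is not a unit we take a finite place with $|\gamma|_w\ne1$, and otherwise we use $h(\gamma)\gg1$. Suppose that $F(P_p)=0$. Let $c_{ij}X^iY^j$ and $c_{i'j'}X^{i'}Y^{j'}$ be the two terms of $F$ which are largest at $w$ when evaluated at $P_p$. Their ratio has absolute value between $1$ and $D^2$. This ratio is $yc_{ij}/c_{i'j'}$, where
$$y=x_{m_p}^{i-i'}x_{n_p}^{j-j'}=\gamma^{(i-i')m_p+(j-j')n_p}\,\eta^{-(i-i')-(j-j')}.$$
For given $i,j,i',j'$, the exponent of $\gamma$ can therefore take only $O(\log D)$ values. So there are $O(D^4\log D)$ possibilities for $y$ in all.

The two exponents of $\gamma$ and $\eta$ cannot both vanish, since $m_p\ne n_p$ and $(i,j)\ne(i',j')$. Thus $y$ is not a root of unity. Moreover $h(y)\le2DH$, while $\lambda_p(y)\ge H/k$ by \eqref{eq:group}. By \eqref{eq:liouville}, each $y$ arises from $O(Dk)$ primes. The total is $O(k^6\log k)$, which proves the claim.

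\emph{Step 2.} Put $\ell=H/(8Dkh(\gamma))$. By \eqref{eq:H}, the square $[1,N]^2$ is covered by $O(k^4)$ squares of side $\ell$. Suppose that one of them contains $(m_p,n_p)$ for more primes $p\in\cS$ than Step 1 allows. It suffices to derive a contradiction.

To a point $(X,Y)$ attach the vector $(X^iY^j)_{0\le i,j<D}$. Any set of fewer than $D^2$ points lies on a curve $F=0$ as in Step 1. So we can choose, one at a time, primes $p_1,\dots,p_{D^2-1}$ belonging to our square such that the vectors attached to
$$(1,1),\ P_{p_1},\ \dots,\ P_{p_{D^2-1}}$$
are linearly independent. These primes are distinct. Form the matrix with these vectors as rows. Write $(m,n)=(m_{p_1},n_{p_1})$, divide the column $(i,j)$ by $x_m^ix_n^j$, and let $\mathcal D\ne0$ be the resulting determinant.

Let $v$ be a place above $p_\nu$. All entries are units at $v$, and by \eqref{eq:group} the row of $P_{p_\nu}$ differs from the first row by a vector with entries of size at most $\exp(-H/k)$. Hence $|\mathcal D|_v\le\exp(-H/k)$ for every such $v$, and
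$$h(\mathcal D)=h(1/\mathcal D)\ge(D^2-1)H/k .$$

On the other hand, the first row has entries $x_m^{-i}x_n^{-j}$, and every other entry is a power $\gamma^t$ with $|t|\le2D\ell$. Expanding the determinant, we find at each place $v$ that
$$\log^+|\mathcal D|_v\le D\log^+|x_m^{-1}|_v+D\log^+|x_n^{-1}|_v+2D^3\ell\,\bigl|\log|\gamma|_v\bigr|,$$
with $\log (D^2)!$ added on the right when $v$ is archimedean. Summing over the places gives
$$h(\mathcal D)\le 2DH+4D^3\ell h(\gamma)+D^2\log D^2 .$$
We compare the two estimates and divide by $D^2H/k$, obtaining
$$1-\frac1{D^2}\le\frac18+\frac12+\frac{k\log D^2}{H}.$$
This is false for large $N$, because $H\gg N$ and $k\le N^{1/3}$.
\end{proof}

For torsion sequences we use Schinzel's theorem on primitive divisors.

\begin{proposition}[Schinzel \cite{Sc93}]\label{prop:schinzel}
Let $A,B$ be non-zero coprime algebraic integers such that $A/B$ is not a root of unity, and let $\xi$ be a root of unity. If $m$ exceeds a bound depending only on the degree of $A/B$ and the order of $\xi$, then $A^m-\xi B^m$ has a prime ideal factor dividing none of the numbers $A^j-\xi^iB^j$ with $1\le j<m$ and $i\in\BZ$.
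\end{proposition}

\section{The proof of Theorem \ref{thm:uniform}}\label{sec:uniform}

By increasing $C$, we may assume that $N$ exceeds any given absolute constant.

\subsection{Non-torsion sequences}\label{sub:nontorsion}
Here no term vanishes and $N^*=N$. As in \cite{St82} and \cite{MSS}, we set aside for each prime the term to which it contributes most. For $1\le n\le N$, let $\cP_n$ be the set of primes $p$ such that $\lambda_p(x_n)>\lambda_p(x_m)$ for all other $m\in\{1,\dots,N\}$. These sets are disjoint, and their members divide $U_N$ by Proposition \ref{prop:divides}. Put
$$W_n=\sum_{p\notin\cP_n}\lambda_p(x_n).$$

\begin{proposition}\label{prop:W}
If $\omega(U_N)\le2N$, then $\sum_{n\le N}W_n\ll N^{23/24}H$.
\end{proposition}

\begin{proof}
For $t>0$, let $A(p,t)$ be the number of $n\in\{1,\dots,N\}$ with $\lambda_p(x_n)\ge t$. If $p\notin\cP_n$ and $t\le\lambda_p(x_n)$, then $A(p,t)\ge2$. Hence
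$$\sum_{n\le N}W_n\le\sum_p\int_{\{t>0\,:\,A(p,t)\ge2\}}A(p,t)\,dt .$$
We split the right-hand side according to whether $A(p,t)$ exceeds $J=N^{1/24}$.

Suppose that $A(p,t)>J$, and let $d$ be the least difference between two of the indices counted. Then $A(p,t)\le2N/d$, so $d\le2N/J$. Also $t\le\lambda_p(\gamma^d)$ by \eqref{eq:group}. By \eqref{eq:liouville} and \eqref{eq:H}, this part contributes at most
$$\sum_{d\le2N/J}\frac{2N}d\sum_p\lambda_p(\gamma^d)\ll\frac{N^2h(\gamma)}J\ll N^{23/24}H .$$

Suppose next that $2\le A(p,t)\le J$. Since $J<N$, the numbers $\lambda_p(x_1),\dots,\lambda_p(x_N)$ are not all equal, and so $p\mid U_N$. Moreover $t\le\lambda'_p$, where $\lambda_p'$ is the second largest entry of this list, counted with multiplicity. We always have $\lambda_p'\ll H$. By Proposition \ref{prop:gcd} with $k=\lfloor N^{1/12}\rfloor$, we have $\lambda_p'<H/k$ with $O(k^{11})$ exceptions. So this part contributes at most
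$$J\sum_{p\mid U_N}\lambda_p'\ll J\left(\frac{NH}k+k^{11}H\right)\ll N^{23/24}H .\qedhere$$
\end{proof}

We may assume that $\omega(U_N)\le2N$. Put $\epsilon=N^{-1/48}$. We discard three sets of indices.

First, we discard the $n$ with $W_n>\epsilon H$. There are $O(N^{47/48})$ of them, by Proposition \ref{prop:W}.

Second, we discard the $n$ with $h(x_n)\le2\epsilon H$. If there is one, then $H\le2\epsilon H+Nh(\gamma)$, and so $H\le2Nh(\gamma)$. Any two such indices then satisfy $|m-n|h(\gamma)\le4\epsilon H\le8\epsilon Nh(\gamma)$. Hence there are at most $8\epsilon N+1$ of them.

Third, we discard the $n$ with $\lambda_\infty(x_n)>\epsilon H$. By \eqref{eq:liouville}, \eqref{eq:arch} and \eqref{eq:H}, two distinct such indices satisfy
$$|m-n|h(\gamma)\ge\lambda_\infty(x_m/x_n)\ge\epsilon H-\log8\ge\epsilon Nh(\gamma)/8 .$$
Hence there are $O(1/\epsilon)$ of them.

For each of the remaining $N-O(N^{47/48})$ indices, \eqref{eq:height} gives
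$$\sum_{p\in\cP_n}\lambda_p(x_n)=h(x_n)-W_n-\lambda_\infty(x_n)>0 .$$
So $\cP_n$ is non-empty for these $n$, which proves the theorem for non-torsion sequences.

\subsection{Torsion sequences}\label{sub:torsion}
The reduction to primitive divisors goes back to Schinzel; see \cite{St22} for a recent account. The group $\Gamma$ has rank one, so $\Gamma=\Gamma_0\times\langle\theta\rangle$ with $\Gamma_0$ cyclic of order $e\in\{1,2,3,4,6\}$. Write $\gamma\in\Gamma_0\theta^g$ and $\eta\in\Gamma_0\theta^f$, choosing $\theta$ so that $g\ge1$. Then $x_n\in\Gamma_0\theta^{gn-f}$.

The quotient $\Gamma/\langle x_n\rangle$ is generated by $\gamma$, whereas $\Gamma/\Gamma^\ell$ is not cyclic when $\ell$ is a prime dividing $e$. Therefore
\begin{equation}\label{eq:notpower}
x_n\notin\Gamma^\ell\quad\text{for every prime }\ell\mid e .
\end{equation}

Let $m(p)$ be the least $m\ge1$, if there is one, such that $\lambda_p(\zeta\theta^m)>0$ for some $\zeta\in\Gamma_0$. We call $p$ \emph{primitive for $n$} if $\lambda_p(x_n)>0$ and $m(p)=|gn-f|$.

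We claim that such a prime exists whenever $m=|gn-f|$ exceeds an absolute constant $C_0\ge1$. Write $x_n^{\pm1}=\xi\theta^m$ with $\xi\in\Gamma_0$. By \eqref{eq:notpower}, $\xi\notin\Gamma_0^\ell$ for each prime $\ell\mid(e,m)$. By the Chinese remainder theorem there is then $\zeta\in\Gamma_0$ such that $\xi'=\xi\zeta^m$ generates $\Gamma_0$. We have $x_n^{\pm1}=\xi'(\theta/\zeta)^m$. Write $\theta/\zeta=A/B$ with coprime algebraic integers $A,B$ in a finite extension of $K$. The claim follows on applying Proposition \ref{prop:schinzel} to $A^m-\xi'^{-1}B^m$.

Discard the at most $2C_0+1$ indices with $|gn-f|\le\max(C_0,g)$. For each remaining $n\le N$ we have $u_n\ne0$, and we choose a primitive prime $p$. Since $m(p)>g$, we have $\lambda_p(\gamma)=0$ and hence $\lambda_p(x_{n+1})=0$. So $p\mid U_N$ by Proposition \ref{prop:divides}.

If the same $p$ is chosen for $n$ and $n'\ne n$, then $gn-f=f-gn'$. In particular no prime is chosen more than twice. Moreover $x_nx_{n'}\in\Gamma_0$ and $\lambda_p(x_nx_{n'})>0$, so either $x_nx_{n'}=1$ or $p\le3$. It follows that $\omega(U_N)\ge N^*-2C_0-3$. This completes the proof of Theorem \ref{thm:uniform}. \qed

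\section{Large prime divisors via linear forms in logarithms}\label{sec:large}

From now on the sequence is fixed, and implied constants may depend on it. Let $S_0$ be the set of primes dividing the non-zero integer $6s\Delta^2ab$. A prime $p\notin S_0$ is unramified in $K$, the numbers $a,b,\alpha,\beta$ are units above it, and $\lambda_p(x_n)=\ord_p(u_n)\log p$.

Let $\omega_0(N)$ be the number of prime factors of $U_N$ not exceeding $N^2$. We show that nearly all of these primes come in addition to the ones found in section \ref{sec:uniform}. This does not require ERH.

\begin{proposition}\label{prop:large}
Fix an integer $t\ge1$. If $\omega(U_N)\le2N$, then
$$\omega(U_N)\ge N+(1-1/t)\,\omega_0(N)-E(N),$$
where $E(N)=O_t(N^{99/100})$ for a non-torsion sequence and $E(N)=o(N)$ for a torsion sequence.
\end{proposition}

We use the estimates of Matveev \cite{Ma} and Yu \cite{Yu} in the following form. Let $w$ be a place of $K$, let $y_1,\dots,y_l\in K^*$, and let $b_1,\dots,b_l$ be integers of absolute value at most $B$, where $B\ge2$. If $y=\prod y_i^{b_i}\ne1$, then
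$$-\log|y-1|_w\le C(K,w,l)\log B\prod_i\max(1,h(y_i)).$$

In particular, suppose that
\begin{equation}\label{eq:shape}
y=z\,\upsilon\,p_1^{b_1}\cdots p_j^{b_j}\ne1,\qquad j\le t,\qquad h(y),h(z)\le N^2,
\end{equation}
where $z\in K^*$, $\upsilon$ is an $S_0$-unit of $K$, and the $p_i\le N^2$ are distinct primes outside $S_0$. Then $b_i\ll N^2$ and $h(\upsilon)\ll_t N^3$. So $\upsilon$ is a product of fixed generators of the $S_0$-units with exponents $O_t(N^3)$, and
\begin{equation}\label{eq:baker}
-\log|y-1|_w\le C(t)(1+h(z))(\log N)^{t+1}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:large}]
We attach disjoint sets $\cP'_n$ of prime factors of $U_N$ to all but $E(N)$ of the indices $n\le N$, in such a way that each $\cP_n'$ contains either a prime exceeding $N^2$ or more than $t$ primes. At most $\omega_0(N)/t$ of these sets have no prime exceeding $N^2$. So $U_N$ has at least $N-E(N)-\omega_0(N)/t$ prime factors above $N^2$, as required. Throughout, $N$ is large and $w$ is a fixed place with $|\gamma|_w<1$.

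\emph{Non-torsion sequences.} Put $\cP'_n=\cP_n\setminus S_0$. Now $H\ll N$. By Proposition \ref{prop:W}, all but $O(N^{99/100})$ indices satisfy $n\ge N^{99/100}$ and $W_n\le N^{47/48}$. Suppose that for such an $n$ the set $\cP_n'$ consists of at most $t$ primes, none exceeding $N^2$. By \eqref{eq:un}, $y=1-x_n$ has the form \eqref{eq:shape} with
$$z=\prod_{p\notin S_0\cup\cP_n}p^{\ord_pu_n},\qquad h(z)\le W_n .$$
As $-\log|y-1|_w=-\log|x_n|_w\gg n$, \eqref{eq:baker} gives $N^{99/100}\ll_t N^{47/48}(\log N)^{t+1}$. This is false for large $N$.

\emph{Torsion sequences.} We keep the notation of section \ref{sub:torsion}, so that $|\theta|_w<1$. Discarding $O(1)$ indices, we may suppose that $m=gn-f$ is positive and so large that the set $\cP_n'$ of primes primitive for $n$ is non-empty and disjoint from $S_0$. These sets are pairwise disjoint, and the members of $\cP'_n$ divide $u_n\neq0$.

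For $k\mid m$ with $(k,e)=1$, the number $x_n$ has a unique $k$-th root $y_k$ in $\Gamma$, and $y_k\in\Gamma_0\theta^{m/k}$. Put
$$\Psi=\prod_{k\mid m,\ (k,e)=1}(1-y_k)^{\mu(k)}.$$
Let $p\notin S_0$. The group $\{x\in\Gamma:\lambda_p(x)>0\}$ meets $\Gamma_0$ trivially, so it is generated by some $\theta_p\in\Gamma_0\theta^{m(p)}$. If $x_n$ is not in this group, then neither is any $y_k$, and $\Psi$ is a unit above $p$. Otherwise $x_n=\theta_p^j$ with $j\mid m$, and $(j,e)=1$ by \eqref{eq:notpower}. In that case $y_k$ is in the group exactly when $k\mid j$. As $p$ is odd and unramified, at each place above $p$ we have
$$\ord_p\Psi=\sum_{k\mid j}\mu(k)\bigl(\ord_p(1-\theta_p)+\ord_p(j/k)\bigr).$$
For $j>1$ this equals $1$ if $j$ is a power of $p$, and $0$ otherwise. Hence
$$\Psi=m_0\,\upsilon\prod_{p\in\cP_n'}p^{\ord_pu_n},$$
where $m_0\mid m$ and $\upsilon$ is an $S_0$-unit.

Following an idea of Stewart \cite{St77}, we cut the product $\Psi$ at a gap between divisors of $m$. Saias \cite{Sa} proved that, for $2\le\Lambda\le x$, only $O(x\log\Lambda/\log x)$ integers up to $x$ have all ratios of consecutive divisors at most $\Lambda$. Also, the number of divisors has mean value $O(\log x)$ up to $x$. So for all but $o(N)$ indices $n\le N$, the integer $m$ has at most $(\log N)^2$ divisors and has consecutive divisors $d<d'$ with $d'>d(\log N)^{t+4}$.

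For such an $n$, let $y$ be the product of the factors of $\Psi$ with $m/k\ge d'$, and put $z=m_0y/\Psi$. Each factor of $y$ is $1+O(|\theta|_w^{d'})$ at $w$, so $-\log|y-1|_w\gg d'$. We have $y\ne1$, because a prime of $\cP'_n$ divides the factor with $k=1$ and no other. Furthermore
$$h(z)\ll d(\log N)^2,\qquad h(y)\ll N(\log N)^2 .$$
If $\cP_n'$ consisted of at most $t$ primes, none exceeding $N^2$, then $y$ would have the form \eqref{eq:shape}. Then \eqref{eq:baker} would give $d'\ll_t d(\log N)^{t+3}$, which is false for large $N$.
\end{proof}

For Lucas sequences, the recent lower bound of Jaswal \cite{Ja} for the largest primitive divisor could be used in place of this proposition.

\section{Small prime divisors via the Chebotarev density theorem}\label{sec:small}

We need the effective Chebotarev theorem of Lagarias and Odlyzko \cite{LO}, combined with the discriminant bound in \cite[\S\S1--2]{Se}. It follows from ERH, that is, from the statement \cite[Theorem 1.1]{Liu} that the non-trivial zeros of every Dedekind zeta function have real part $1/2$.

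\begin{proposition}\label{prop:cheb}
Let $F/\BQ$ be a Galois extension of degree $n_F$, and let $R$ be the product of the primes ramified in $F$. Let $\mathcal C\subset\Gal(F/\BQ)$ be stable under conjugation. For $x\ge2$, the number of unramified $p\le x$ with Frobenius in $\mathcal C$ is
$$\frac{|\mathcal C|}{n_F}\li(x)+O\bigl(|\mathcal C|\sqrt x\log(n_FRx)\bigr),$$
with an absolute implied constant.
\end{proposition}

For $p\notin S_0$, let $\chi(p)$ be the Legendre symbol $(\Delta/p)$. Modulo a prime above $p$, the group $\Gamma$ maps into the cyclic subgroup $T_p\subset\overline{\BF}_p^{\,*}$ of order $p-\chi(p)$. Let $d_p$ be the order of the reduction of $\gamma$, and let $i_p=(p-\chi(p))/d_p$ be its index in $T_p$. Let $j_p$ be its index in the reduction of $\Gamma$, so that $j_p\mid i_p$. If $j_p=1$, then $p\mid u_n$ for all $n$ in some residue class modulo $d_p$.

\begin{proposition}\label{prop:Q}
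There are a positive integer $M$, a number $\delta>0$ and a set $\cQ$ of primes outside $S_0$ with the following properties.
\begin{enumerate}
\item For $(k,M)=1$ and $x\ge2$,
$$\#\{p\le x:\ p\in\cQ,\ k\mid i_p\}=\delta_k\li(x)+O(\sqrt x\log(kx)),\qquad \delta\le k\varphi(k)\delta_k\ll1 .$$
For a non-torsion sequence, $\delta_k=\delta/(k\varphi(k))$.
\item If $p\in\cQ$, then $(j_p,M)=1$. For a torsion sequence, $j_p=1$.
\end{enumerate}
For a Lucas sequence we may take $M=\delta=1$.
\end{proposition}

\begin{proof}
Let $K_k$ be the splitting field of $X^k-\gamma$ over $K$. It is Galois over $\BQ$. For $\sigma\in\Gal(K_k/\BQ)$, put $\chi(\sigma)=1$ if $\sigma$ is trivial on $K$, and $\chi(\sigma)=-1$ otherwise. The rule $z\mapsto\sigma(z)^{\chi(\sigma)}$ defines an action on the roots of $X^k-\gamma$. If the roots are indexed by $\BZ/k\BZ$ in the usual way, the action is by affine maps. Its kernel $C_k$ therefore has index at most $k\varphi(k)$. Also $C_k$ injects into $\Gal(K/\BQ)$.

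For $p\notin S_0$ with $p\nmid k$, the Frobenius lies in $C_k$ exactly when all $k$ roots reduce into $T_p$, that is, when $k\mid i_p$. Kummer theory gives $[K_k:\BQ]\gg k\varphi(k)$. For a Lucas sequence, where $j_p=1$ always, we may thus take $\cQ$ to be the set of all $p\notin S_0$ and apply Proposition \ref{prop:cheb} to $K_k$.

In general, let $M$ be the product of the primes $\ell$ such that $\ell\in S_0$, or $\gamma$ is an $\ell$-th power in $K$, or, in the torsion case, $\ell$ divides $[\Gamma:\langle\gamma\rangle]$. By Theorem \ref{thm:uniform}, some prime $p_0\nmid M$ divides a term $u_{n_0}$. Let $q$ be the largest divisor of $p_0-\chi(p_0)$ composed of primes dividing $M$. Let $L$ be generated over $K$ by the $qM$-th roots of unity and the $q$-th roots of $x_{n_0}$. Then $L/\BQ$ is Galois and unramified outside $M$. Let $\mathcal C$ be the Frobenius class of $p_0$ in $L$, and let $\cQ$ be the set of primes $p\nmid M$ with Frobenius class $\mathcal C$.

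Let $p\in\cQ$. Then $\chi(p)=\chi(p_0)$ and $p\equiv p_0\pmod{qM}$, so $(p-\chi(p))/q$ is an integer coprime to $M$. Since $x_{n_0}$ reduces to $1$ above $p_0$, the elements of $\mathcal C$ send each $q$-th root $z$ of $x_{n_0}$ to $z^{\chi(p_0)}$. Hence $x_{n_0}^{(p-\chi(p))/q}$ reduces to $1$ above $p$, and the reduction of $x_{n_0}$ has order coprime to $M$. As $\Gamma=\langle\gamma,x_{n_0}\rangle$, we obtain $(j_p,M)=1$. In the torsion case $j_p$ divides $[\Gamma:\langle\gamma\rangle]$, so $j_p=1$. This proves (2).

Now let $(k,M)=1$. Then $k$ is coprime to $6$ and $[K(\zeta_k):K]=\varphi(k)$. For a prime $\ell\mid k$, the extension $K(\gamma^{1/\ell})/K$ has degree $\ell$ and is not Galois, so $\gamma$ is not an $\ell$-th power in $K(\zeta_k)$. Hence $\Gal(K_k/K)$ is the full affine group of $\BZ/k\BZ$. Consequently $C_k$ maps isomorphically onto $\Gal(K/\BQ)$, and the largest abelian subextension of $K_k/K$ is $K(\zeta_k)$.

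If $L\cap K_k\ne K$, then by solvability $L$ contains a non-trivial subextension of $K(\zeta_k)/K$. Such an extension ramifies at a prime dividing $k$, which is impossible. So $L\cap K_k=K$, and each element of $\mathcal C$ has exactly one extension to $LK_k$ whose restriction to $K_k$ lies in $C_k$. Proposition \ref{prop:cheb}, applied to $LK_k$, now gives (1) with $\delta=|\mathcal C|/[L:\BQ]$ and $\delta_k=\delta/(k\varphi(k))$.
\end{proof}

Next we count primes modulo which $\gamma$ has unusually small order. Murata and Pomerance \cite{MuPo} used ERH to bound the number of such primes from above, whereas we need a lower bound. To avoid counting a prime twice, we sort the primes by the smooth part of their index.

\begin{proposition}\label{prop:order}
The number of $p\in\cQ$ with $p\le N^{4/3}$ and $d_p\le N$ is at least
$$\left(\delta\,\frac{\varphi(M)}M\,\kappa-o(1)\right)N .$$
\end{proposition}

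\begin{proof}
Fix $0<t_1<t_2<1/3$ and $0<\nu<(1-3t_2)/2$, and put $Q=N^\nu$. Fix also a large number $z$, and let $P$ be the product of the primes $\ell\le z$ with $\ell\nmid M$. Let $\cK$ be the set of integers in $(N^{t_1}\log N,N^{t_2}]$ which are coprime to $M$ and have no prime factor above $Q$.

For $k\in\cK$, let $R_k$ be the number of $p\in\cQ$ such that $N^{1+t_1}<p\le kN-1$, $k\mid i_p$, and $i_p/k$ has no prime factor $\ell\le Q$ with $\ell\nmid M$. Such a prime has $d_p\le N$. It also determines $k$, so no prime is counted twice. Put
$$X_k=\li(kN-1)-\li(N^{1+t_1})=(1+o(1))\frac{kN}{\log(kN)},\qquad \sigma_k=\sum_{m\mid P}\mu(m)\delta_{km}.$$
Here $\sigma_k\ge0$, since it is the density of a set of primes. We use inclusion-exclusion for $\ell\le z$, and subtract the primes with $k\ell\mid i_p$ for each $\ell\in(z,Q]$ not dividing $M$. Proposition \ref{prop:Q} gives
$$R_k\ge X_k\sigma_k-O\left(\frac{X_k}{zk\varphi(k)}\right)-O_z\bigl(Q\sqrt{kN}\log N\bigr).$$
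On summing over $k\in\cK$, the first error term gives $O(N/z)$. The second gives $O_z(N^{\nu+1/2+3t_2/2}\log N)=o(N)$. Thus
\begin{equation}\label{eq:Rk}
\sum_{k\in\cK}R_k\ge\frac{(1-o(1))N}{(1+t_2)\log N}\sum_{k\in\cK}k\sigma_k-O(N/z)-o(N).
\end{equation}

We have $j\delta_j\ll1/\varphi(j)$ and $\sum_{Y<j\le PY}1/\varphi(j)\ll_z1$ for $Y\geq1$. So the substitution $j=km$ yields
\begin{align*}
\sum_{k\in\cK}k\sigma_k&=\sum_{m\mid P}\frac{\mu(m)}m\sum_{j\in\cK,\ m\mid j}j\delta_j+O_z(1)
=\sum_{j\in\cK}j\delta_j\prod_{\ell\mid(j,P)}\left(1-\frac1\ell\right)+O_z(1)\\
&\ge\sum_{j\in\cK}\varphi(j)\delta_j-O_z(1)\ge\delta\sum_{j\in\cK}\frac1j-O_z(1).
\end{align*}
By Dickman's theorem and inclusion-exclusion over the divisors of $M$, the number of integers up to $N^t$ which are coprime to $M$ and have no prime factor above $Q$ is $(\rho(t/\nu)\varphi(M)/M+o(1))N^t$, uniformly for $t_1\le t\le t_2$. As $\rho$ is non-increasing, partial summation gives
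$$\sum_{j\in\cK}\frac1j\ge\left(\frac{\varphi(M)}M(t_2-t_1)\rho(t_2/\nu)-o(1)\right)\log N .$$

We insert these estimates in \eqref{eq:Rk}, and then let $z\to\infty$ and $\nu\to(1-3t_2)/2$. The number of $p\in\cQ$ in $(N^{1+t_1},N^{1+t_2}]$ with $d_p\le N$ is therefore at least
$$\left(\delta\,\frac{\varphi(M)}M\cdot\frac{t_2-t_1}{1+t_2}\,\rho\Bigl(\frac{2t_2}{1-3t_2}\Bigr)-o(1)\right)N .$$
Summing over fine partitions of compact subintervals of $(0,1/3)$ proves the proposition, because the substitution $u=2t/(1-3t)$ gives
$$\int_0^{1/3}\rho\Bigl(\frac{2t}{1-3t}\Bigr)\frac{dt}{1+t}=\kappa .\qedhere$$
\end{proof}

\section{The proofs of Theorems \ref{thm:fixed} and \ref{thm:lucas}}\label{sec:final}

Since $\kappa<1$, we may assume in both proofs that $\omega(U_N)\le2N$.

\begin{proof}[Proof of Theorem \ref{thm:lucas}]
In a Lucas sequence, a prime $p\notin S_0$ divides the non-zero term $u_{d_p}$. Proposition \ref{prop:order} with $M=\delta=1$ therefore gives $\omega_0(N)\ge(\kappa-o(1))N$. The lower bound follows from Proposition \ref{prop:large}, since $t$ is arbitrary.

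It remains to estimate $\kappa$. On $[0,1]$ we have $\rho(u)=1$, and this range contributes $\log(6/5)$. On $[1,2]$ we have $\rho(u)=1-\log u$. The integrand is then a product of positive decreasing convex functions, so it is convex, and its integral is at least its value at $u=3/2$. Hence
$$\kappa\ge\log\frac65+\frac{1-\log(3/2)}{26}>0.205 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Suppose first that the sequence is torsion. A prime $p\in\cQ$ with $d_p\le N/2$ divides at least two of $u_1,\dots,u_N$, and hence divides $U_N$. Proposition \ref{prop:order}, with $\lfloor N/2\rfloor$ in place of $N$, gives $\omega_0(N)\gg N$. We conclude by Proposition \ref{prop:large} with $t=2$.

For a non-torsion sequence we use Hooley's argument \cite{Ho}. Put $x=N-1$, and consider the $p\in\cQ$ with $p\le x$ for which $i_p$ has no prime factor $\ell\nmid M$. For these primes $j_p=1$, by Proposition \ref{prop:Q}(2), and $d_p\le N$. So they divide $U_N$.

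Fix a large $z$. By Proposition \ref{prop:Q}(1), the number of $p\in\cQ$ up to $x$ which satisfy the condition for all $\ell\le z$ is at least
$$\left(\delta\prod_\ell\Bigl(1-\frac1{\ell(\ell-1)}\Bigr)-o(1)\right)\frac x{\log x},$$
and the product is positive. We now remove the primes $p$ with $\ell\mid i_p$ for some $\ell>z$, $\ell\nmid M$.

The range $\ell\le\sqrt x/(\log x)^3$ removes $O(x/(z\log x)+x/(\log x)^2)$ primes, again by Proposition \ref{prop:Q}(1). In the range $\sqrt x/(\log x)^3<\ell\le\sqrt x\log x$ we use only that $p\equiv\pm1\pmod\ell$. By the Brun--Titchmarsh inequality and Mertens' theorem, this range removes $O(x\log\log x/(\log x)^2)$ primes. If $\ell>\sqrt x\log x$, then $d_p\le2\sqrt x/\log x$. By \eqref{eq:liouville} there are $O(d)$ primes with $d_p=d$, so this last range removes $O(x/(\log x)^2)$ primes.

For $z$ large enough, we obtain $\omega_0(N)\gg N/\log N$. Proposition \ref{prop:large} with $t=2$ completes the proof.
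\end{proof}

\section{Concluding remarks}

Two natural statements remain unproved. The first is that $\omega(U_N)\ge N^*-C$, with $C$ absolute, for non-torsion sequences as well. We have made no attempt to optimize the exponent $47/48$, but our argument does not give a bounded error.

The second is the conjecture of \cite{MSS} that $\omega(U_N)$ has order $N\log N$. We cannot prove even that $\omega(U_N)/N\to\infty$. For a sequence such as $2^n-3$, the natural source of further primes is those $p$ much larger than $N$ for which the discrete logarithm of $3$ to the base $2$ is at most $N$. We do not know how to count them, even with ERH. By Proposition \ref{prop:large}, any lower bound for the number of such primes up to $N^2$ would pass directly to $\omega(U_N)-N$, up to the level $2N$.

\end{document}
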